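\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\hS}{\widehat{\mathbf{\Sigma}}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rmin}{\mathrm{r}_{\min}}
\newcommand{\rtwo}{\mathrm{r}_{2}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Covariance Matrix Estimation with Non Uniform Missing Observations: A Direct Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
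\maketitle

\begin{abstract}
Pavez and Ortega bounded the operator norm error of the unbiased covariance estimator when entries are missing completely at random, with non uniform and dependent observation probabilities. Their proof rests on a matrix Rosenthal inequality. We give a short proof that uses no result from matrix concentration. We expand a power of the error and write each term as a product of operators whose norms are immediate. The remaining tools are the inequalities of H\"older and Minkowski and the multinomial formula. The same argument removes a logarithm of the sample size from the bound and controls all moments of the error. The bound for unknown observation probabilities follows by resampling.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} some entries of a data set are missing, the sample covariance matrix is biased. If the missing pattern is independent of the data, the bias is removed by dividing each entry by the probability that the two corresponding variables are observed together. The main theorem of Pavez and Ortega \cite[Theorem 1]{PO} bounds the error of this estimator in operator norm, in terms of two \emph{scaled effective ranks}. It allows any joint distribution of the observation indicators with positive pair probabilities.

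The proof in \cite{PO} applies the matrix Rosenthal inequality of \cite{CGT} and then estimates the two quantities that this inequality requires. One is a matrix variance, which is handled with the Schur product theorem. The other is the size of the largest summand, which is handled with a maximal inequality. The passage from one summand to the sum takes place inside the cited inequality.

Here we carry out the whole argument directly. If $\bH$ is one centered summand of the estimator, everything is expressed through the numbers
\begin{equation}\label{eq:vm}
v_m=\max_{\|\bu\|=1}\E\big[\|\bH\|^{m-2}\,\|\bH\bu\|^2\big],\qquad m\ge2 .
\end{equation}
In an expected product of independent copies of $\bH$, a copy that occurs $m$ times costs at most a factor $v_m$, whatever the order of the factors. After this observation the problem is a scalar one. The contributions are as follows.
\begin{itemize}
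\item We give a self-contained proof of \cite[Theorem 1]{PO}, restated here as Corollary~\ref{cor:PO}. It occupies Sections \ref{sec:tools}--\ref{sec:proofcor}. It needs no symmetrization, Khintchine inequality, matrix exponential, Schur product theorem, truncation or maximal inequality.
\item The proof yields a stronger statement (Theorem~\ref{th:main}), which has no $\log N$ factor and covers all moments.
\item The bound for unknown observation probabilities, which has a separate proof in \cite{PO}, is deduced from the first one (Theorem~\ref{th:unknown}).
\end{itemize}
Section~\ref{sec:related} discusses earlier work and the origin of the ideas we use. Section~\ref{sec:est} defines the estimators, Section~\ref{sec:bounds} states the bounds, and Section~\ref{sec:proofs} proves them. We conclude in Section~\ref{sec:conc}.

\section{Related work}\label{sec:related}

\subsection{Covariance estimation with missing data}
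Lounici \cite{Lounici} treated variables that are observed independently with a common probability. Klochkov and Zhivotovskiy \cite{KZ} replaced the logarithm of the dimension in his bound by that of the effective rank, and Lounici and Pacreau \cite{LP} extended this to unequal probabilities. Abdalla \cite{Abdalla} studied a different estimator under weak moment assumptions. These works assume independent indicators. Dependent indicators were considered by Park and Lim \cite{PL}, then in \cite{PO}, and later in \cite{Park}, where the bound involves joint observation probabilities of four variables. We take from \cite{PO} the use of the Frobenius norm of the unmasked summand as an envelope, together with the estimate of its moments. We reprove that estimate below.

\subsection{Sums of independent random matrices}
The inequality of \cite{CGT} is derived from the noncommutative Khintchine inequality. The most elementary proof of it that we know is due to Tropp \cite{TroppElem}. It proves a Khintchine inequality from a trace version of the inequality between geometric and arithmetic means, then a bound for positive semi-definite sums, and then the centered case, with symmetrization in the last two steps. A second standard route is the matrix Laplace transform, which relies on the Golden--Thompson inequality \cite{AW} or on Lieb's concavity theorem \cite{TroppUser}. Table~\ref{tab:compare} compares the ingredients. The Bernstein type inequality \eqref{eq:sum} that appears in our proof is not new: up to constants, it follows from the sub-exponential matrix Bernstein inequality of \cite{TroppUser}. What we contribute is its short derivation, and the verification of its hypothesis for missing data.

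Lemma~\ref{lem:word} has several precedents. Buchholz \cite{Buchholz} proved the noncommutative Khintchine inequality by bounding each pairing in a trace moment separately. Our lemma is a bound of this kind for arbitrary multiplicities and unbounded matrices. Charging two occurrences of a matrix to its variance and the others to its norm is also the pattern of a trace inequality of Brailovskaya and van Handel \cite{BvH}. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{Fock} let a Gaussian matrix act on random vectors and split it into creation and annihilation operators. They also announce operator proofs of Bernstein type inequalities. The operators $A_k$ and $A_k^*$ below play similar roles, but they require no orthogonal polynomials or commutation relations of Fock space.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Route & From one summand to the sum & Estimates for one summand\\ \hline
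\cite{PO}, with \cite{CGT} or \cite{TroppElem} & symmetrization, matrix Khintchine, positive sums & Schur product theorem, maximal inequality\\ \hline
Laplace transform \cite{AW,TroppUser} & Golden--Thompson or Lieb & truncation or a moment condition\\ \hline
This paper & Lemma~\ref{lem:word}, multinomial formula & a moment condition, by H\"older and Minkowski\\ \hline
\end{tabular}
\caption{Ingredients of the different routes to the error bound.}
\label{tab:compare}
\end{table}

\section{Covariance estimators}\label{sec:est}

\subsection{Notation}
We keep the notation of \cite{PO}. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, $\|\cdot\|_F$ is the Frobenius norm, and $\odot$ is the entry-wise product. We write $[N]=\{1,\dots,N\}$ and use the convention $0^0=1$.

\subsection{Missing observations and estimators}
Let $\bx\in\mathbb{R}^n$ be a random vector with mean zero and covariance $\bS\neq\mathbf 0$. Let $\bd\in\{0,1\}^n$ be a random mask that is independent of $\bx$. This is the \emph{missing completely at random} (MCAR) model. The coordinates of $\bd$ may be dependent. We observe $\by^{(k)}=\bd^{(k)}\odot\bx^{(k)}$ for $k\in[N]$, where the pairs $(\bx^{(k)},\bd^{(k)})$ are i.i.d.\ copies of $(\bx,\bd)$.

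\paragraph{Known observation probabilities}
Put $p_{ij}=\E[\delta_i\delta_j]$ and $\bP=(p_{ij})$, and assume that all $p_{ii}>0$. Define $\bG=(\gamma_{ij})$ by $\gamma_{ij}=1/p_{ij}$ if $p_{ij}>0$, and $\gamma_{ij}=0$ otherwise. The estimator is
\begin{equation}\label{eq:est}
\hS=\frac1N\sum_{k=1}^N\bG\odot\by^{(k)}{\by^{(k)}}^{\top}.
\end{equation}
By independence its mean is $\bS_{\bP}:=\bG\odot\bP\odot\bS$. This matrix equals $\bS$ when all $p_{ij}>0$.

\paragraph{Unknown observation probabilities}
Let $\mathbf\Delta$ be the matrix with columns $\bd^{(k)}$, and let $\widehat{\bP}=\mathbf\Delta\mathbf\Delta^\top/N$. Define $\widehat{\bG}$ from $\widehat{\bP}$ as above. We write $\hS_{\mathrm{emp}}$ for the estimator \eqref{eq:est} with $\widehat{\bG}$ in place of $\bG$. Its mean given $\mathbf\Delta$ is $\bS_{\widehat{\bP}}$.

\section{Error bounds}\label{sec:bounds}

\subsection{Preliminaries and assumptions}
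\begin{assumption}\label{as:subg}
There is a constant $K$ such that, for all $\ba\in\mathbb{R}^n$ and $r\ge1$,
\[
\E\big[|\ba^\top\bx|^r\big]^{1/r}\le K\sqrt r\,(\ba^\top\bS\ba)^{1/2}.
\]
\end{assumption}
Assumption 1 of \cite{PO}, which has constants $c$ and $c_0$, implies this with $K^2=c^2/c_0$. The scaled effective ranks are
\[
\rmin=\rmin(\bS,\bP)=\frac1{\|\bS\|}\max_{j}\sum_{i}\gamma_{ij}\Sigma_{ii},
\qquad
\rtwo=\rtwo(\bS,\bP)=\frac1{\|\bS\|}\Big(\sum_{i,j}\gamma_{ij}^2\Sigma_{ii}\Sigma_{jj}\Big)^{1/2}.
\]
Both are positive. For masks with independent coordinates we also use
\[
\tilde{\mathrm r}_{\min}=\frac{1}{\|\bS\|\min_jp_{jj}}\sum_i\frac{\Sigma_{ii}}{p_{ii}},
\qquad
\tilde{\mathrm r}_2=\frac1{\|\bS\|}\sum_i\frac{\Sigma_{ii}}{p_{ii}^2}.
\]

\subsection{MCAR case with known distribution}
\begin{theorem}\label{th:main}
Under Assumption~\ref{as:subg}, for every $N\ge 1$ and every positive even integer $q\ge2\log n$,
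\begin{equation}\label{eq:main}
\E\big[\|\hS-\bS_{\bP}\|^q\big]^{1/q}\le 60K^2\|\bS\|\left(\sqrt{\frac{q\,\rmin}{N}}+\frac{q\,\rtwo}{N}\right).
\end{equation}
\end{theorem}

The main theorem of \cite{PO} follows by taking $q$ of order $\log n$.

\begin{corollary}[{\cite[Theorem 1]{PO}}]\label{cor:PO}
Let Assumption~\ref{as:subg} hold, and let $n\ge3$, $N\ge e^2$ and $p_{ij}>0$ for all $i,j$. Then, with $C=26K^2$,
\begin{equation}\label{eq:PO}
\E\big[\|\hS-\bS\|^2\big]^{1/2}\le C\|\bS\|\left(\sqrt{\frac{8e\log(n)\,\rmin}{N}}+\frac{4e^2\log(n)\log(N)\,\rtwo}{N}\right).
\end{equation}
If $\bd$ has independent coordinates, the same bound holds with $\tilde{\mathrm r}_{\min}$ and $\tilde{\mathrm r}_2$ in place of $\rmin$ and $\rtwo$.
\end{corollary}

\paragraph{Comparison with \cite{PO}}
The constant $C$ is unspecified in the original statement. In the original proof, as in ours, it is a numerical multiple of $K^2$. The multiple is $4$ there, and we have not tried to optimize ours. The factor $\log N$ in \eqref{eq:PO} comes from a maximum over the samples. We never take this maximum, so the factor is absent from \eqref{eq:main}.

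\paragraph{High probability bound}
Given $\nu>0$, let $q$ be the smallest even integer with $q\ge\max(\nu,2\log n)$. By Markov's inequality, the error exceeds $e$ times the right side of \eqref{eq:main} with probability at most $e^{-\nu}$. A bound of this kind was left open in \cite{PO}.

\subsection{MCAR case with unknown distribution}
\begin{theorem}\label{th:unknown}
Let Assumption~\ref{as:subg} hold, and suppose that each variable is observed at least once. For every positive even integer $q\ge2\log n$,
\[
\E\big[\|\hS_{\mathrm{emp}}-\bS_{\widehat{\bP}}\|^q\,\big|\,\mathbf\Delta\big]^{1/q}\le 240K^2\|\bS\|\left(\sqrt{\frac{q\,\rmin(\bS,\widehat{\bP})}{N}}+\frac{q\,\rtwo(\bS,\widehat{\bP})}{N}\right).
\]
\end{theorem}
The choice $q=2\lceil\log n\rceil$ gives \cite[Theorem 2]{PO}. The third theorem of \cite{PO}, on adaptive masks, is derived there from \eqref{eq:PO} and a martingale inequality. We do not revisit that derivation.

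\section{Proofs}\label{sec:proofs}

\subsection{Bounding tools}\label{sec:tools}
The following lemma is the only step that deals with noncommutativity.

\begin{lemma}\label{lem:word}
Let $\bH_1,\dots,\bH_N$ be independent copies of a symmetric random matrix $\bH$ with mean zero and finite moments of all orders. Let $v_0=1$ and $v_1=0$, and define $v_m$ by \eqref{eq:vm} for $m\ge2$. If each $k\in[N]$ occurs $m_k$ times in the sequence $k_1,\dots,k_q$, then
\[
\big\|\E[\bH_{k_1}\cdots\bH_{k_q}]\big\|\le\prod_{k=1}^Nv_{m_k}.
\]
\end{lemma}

\begin{IEEEproof}
Let $\E_k$ denote integration over $\bH_k$ alone. If some $m_k=1$, then $\E_k$ sends the product to zero. So suppose that every index that occurs does so at least twice.

Consider the square integrable $\mathbb{R}^n$-valued functions $\bbf$ of $(\bH_1,\dots,\bH_N)$, with inner product $\E[\bbf^\top\mathbf g]$. On this space $\E_k$ is an orthogonal projection. For each index $k$ that occurs, put $w_k=\|\bH_k\|^{(m_k-2)/2}$ and define
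\[
A_k\bbf=w_k\bH_k\,\E_k\bbf,\qquad A_k^*\bbf=\E_k[w_k\bH_k\bbf],\qquad U_k\bbf=\bH_k\bbf/\|\bH_k\|,
\]
with $U_k\bbf=\mathbf 0$ where $\bH_k=\mathbf 0$. Since $\E_k\bbf$ is independent of $\bH_k$, definition \eqref{eq:vm} gives
\[
\E\|A_k\bbf\|^2\le v_{m_k}\E\|\E_k\bbf\|^2\le v_{m_k}\E\|\bbf\|^2 .
\]
So $A_k$ and its adjoint $A_k^*$ have norm at most $\sqrt{v_{m_k}}$, and $U_k$ has norm at most $1$.

In the product $\bH_{k_1}\cdots\bH_{k_q}$, replace the leftmost $\bH_k$ by $A_k^*$, the rightmost by $A_k$, and the others by $U_k$. For example, $\bH_1\bH_2\bH_1\bH_1\bH_2$ becomes $A_1^*A_2^*U_1A_1A_2$. The resulting operator $T$ has norm at most $\prod_kv_{m_k}$.

Apply $T$ to a constant vector $\bu$. By Fubini's theorem, $\E_k$ commutes with every factor that has another index. Hence the $\E_k$ in $A_k$ moves to the right end, where it fixes $\bu$, and the $\E_k$ in $A_k^*$ moves to the left end. The scalar $w_k^2$ then cancels the $m_k-2$ denominators of the factors $U_k$. Thus $T\bu=\E[\bH_{k_1}\cdots\bH_{k_q}]\bu$, which proves the lemma.
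\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}
Let $\by=\bd\odot\bx$, $\bZ=\bG\odot\by\by^\top$ and $\bH=\bZ-\E\bZ$. Then $\bW=N(\hS-\bS_{\bP})$ is a sum of $N$ independent copies of $\bH$. Put
\[
\sigma=4eK^2\|\bS\|\sqrt{\rmin},\qquad b=4eK^2\|\bS\|\,\rtwo .
\]

\paragraph{Bounding one summand}
We show that
\begin{equation}\label{eq:one}
v_m\le m!\,\sigma^2b^{m-2},\qquad m\ge2 .
\end{equation}
Fix $m$ and a unit vector $\bu$, and let $t=2mK^2\|\bS\|$. For a random scalar, vector or matrix $\xi$, write $[\xi]_m=\E[\|\xi\|^m\mid\bd]^{1/m}$. This is a moment in $\bx$ with the mask held fixed. If $\ba$ depends only on $\bd$, the Cauchy--Schwarz inequality and Assumption~\ref{as:subg} give
\begin{equation}\label{eq:cs}
[x_i\,\ba^\top\bx]_m^2\le[x_i]_{2m}^2\,[\ba^\top\bx]_{2m}^2\le(2mK^2)^2\,\Sigma_{ii}\;\ba^\top\bS\ba .
\end{equation}

First, $\|\bZ\|\le F:=\|\bG\odot\bx\bx^\top\|_F$, and $F$ does not depend on $\bd$. By Minkowski's inequality in $L^{m/2}$ and \eqref{eq:cs},
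\[
[F]_m^2\le\sum_{i,j}\gamma_{ij}^2\,[x_ix_j]_m^2\le t^2\rtwo^2 .
\]
Since $\|\bH\|\le F+\E F$, we have $[\bH]_m\le2t\,\rtwo$ for every value of $\bd$.

Second, the $i$-th entry of $\bZ\bu$ is $x_i\,\ba_i^\top\bx$, where $\ba_i=(\gamma_{ij}\delta_i\delta_ju_j)_{j\in[n]}$. The same two inequalities show that $g=[\bZ\bu]_m$ satisfies
\[
g^2\le\sum_i[x_i\,\ba_i^\top\bx]_m^2\le(2mK^2)^2\|\bS\|\sum_ju_j^2\sum_i\gamma_{ij}^2\delta_i\delta_j\Sigma_{ii}.
\]
Since $\E[\gamma_{ij}^2\delta_i\delta_j]=\gamma_{ij}$, this gives $\E g^2\le t^2\rmin$. Also $\|\E\bZ\bu\|\le\E g$, so $[\bH\bu]_m\le g+\E g$.

H\"older's inequality, applied with the mask held fixed, now yields
\[
\E\big[\|\bH\|^{m-2}\|\bH\bu\|^2\big]\le\E\big[\,[\bH]_m^{m-2}\,[\bH\bu]_m^2\,\big]\le(2t\,\rtwo)^{m-2}\cdot4\,\E g^2\le(2t)^m\,\rtwo^{m-2}\,\rmin .
\]
As $m^m\le e^mm!$, this proves \eqref{eq:one}.

\paragraph{Bounding the sum}
Because $q$ is even, $\|\bW\|^q\le\tr\bW^q$. Expand $\bW^q$, bound each trace by $n$ times the norm, and apply Lemma~\ref{lem:word}. Grouping the terms by multiplicities gives, for every $\theta>0$,
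\[
\E\|\bW\|^q\le n\sum_{m_1+\dots+m_N=q}q!\prod_{k=1}^N\frac{v_{m_k}}{m_k!}
\le\frac{n\,q!}{\theta^q}\Big(\sum_{m\ge0}\frac{v_m\theta^m}{m!}\Big)^N .
\]
Choose $1/\theta=2\sigma\sqrt{N/q}+2b$. Then $b\theta\le1/2$, so by \eqref{eq:one} the last series is at most $1+2\sigma^2\theta^2\le1+q/(2N)$. Its $N$-th power is therefore at most $e^{q/2}$. Using also $n\le e^{q/2}$ and $q!\le q^q$, we obtain
\begin{equation}\label{eq:sum}
\E\big[\|\bW\|^q\big]^{1/q}\le\frac{eq}{\theta}=2e\big(\sigma\sqrt{Nq}+bq\big).
\end{equation}
Dividing by $N$ gives \eqref{eq:main}, since $8e^2<60$. \hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:PO}}\label{sec:proofcor}
Here $\bS_{\bP}=\bS$. Take $q=2\lceil\log n\rceil$, so that $2\le q\le4\log n$. The second moment norm is at most the $q$-th. Each term in parentheses in \eqref{eq:main} is at most $1/\sqrt{2e}$ times the corresponding term in \eqref{eq:PO}, and $60/\sqrt{2e}<26$. This proves \eqref{eq:PO}. If $\bd$ has independent coordinates, then $\gamma_{ij}\le1/(p_{ii}p_{jj})$ for all $i,j$, including $i=j$. Hence $\rmin\le\tilde{\mathrm r}_{\min}$ and $\rtwo\le\tilde{\mathrm r}_2$. \hfill\IEEEQED

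\subsection{Proof of Theorem~\ref{th:unknown}}
We use a standard comparison with sampling with replacement, in the spirit of \cite{Hoeffding}. Fix $\mathbf\Delta$ and write $\mathbf M_k=\widehat{\bG}\odot\bd^{(k)}{\bd^{(k)}}^\top$. Then
\[
N(\hS_{\mathrm{emp}}-\bS_{\widehat{\bP}})=\sum_{k=1}^N\mathbf G_k,\qquad \mathbf G_k=\mathbf M_k\odot\big(\bx^{(k)}{\bx^{(k)}}^\top-\bS\big).
\]
Draw indices $J=(J_1,\dots,J_N)$ uniformly from $[N]$ and fresh copies $\tilde\bx^{(1)},\dots,\tilde\bx^{(N)}$ of $\bx$, all independently. The masks $\bd^{(J_l)}$ are i.i.d.\ with pair probabilities $\widehat{\bP}$. So Theorem~\ref{th:main}, with $\widehat{\bP}$ in place of $\bP$, bounds the $L^q$ norm of
\[
\widetilde{\bW}=\sum_{l=1}^N\big(\mathbf M_{J_l}\odot\tilde\bx^{(l)}\tilde\bx^{(l)\top}-\bS_{\widehat{\bP}}\big).
\]
The matrix
\[
\widetilde{\bW}-\E[\widetilde{\bW}\mid J]=\sum_{l=1}^N\mathbf M_{J_l}\odot\big(\tilde\bx^{(l)}\tilde\bx^{(l)\top}-\bS\big)
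\]
has $L^q$ norm at most twice that of $\widetilde{\bW}$. Given $J$, integrate out each $\tilde\bx^{(l)}$ for which $J_l$ repeats an earlier index. What remains has the law of $\sum_{k\in I}\mathbf G_k$, where $I=\{J_1,\dots,J_N\}$ is independent of the matrices $\mathbf G_k$. Integrating out $I$ leaves $\alpha\sum_k\mathbf G_k$, with $\alpha=1-(1-1/N)^N>1/2$. By Jensen's inequality, neither integration increases the $L^q$ norm. So the $L^q$ norm of $\sum_k\mathbf G_k$ is at most four times that of $\widetilde{\bW}$. \hfill\IEEEQED

\section{Conclusion}\label{sec:conc}
The error bound of Pavez and Ortega follows from two elementary facts. An expected product of independent copies of a centered symmetric matrix is bounded by one weighted variance for each copy. For the missing data estimator, these weighted variances satisfy Bernstein's moment condition, as one sees by applying H\"older's inequality to the data before averaging over the mask. The resulting bound holds for all moments and has no logarithmic dependence on the sample size.

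\end{document}
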